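# Perfect matchings avoiding cross-free cuts, and Fan–Raspaud triples in highly connected cubic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardoš, Máčajová and Zerafa proved that, given disjoint odd circuits and an edge $e$ in a bridgeless cubic graph, some perfect matching through $e$ has an edge on each of the circuits. We strengthen this in two directions. First, given any cross-free family of edge-cuts, none of which is a symmetric difference of 2-edge-cuts, some perfect matching through $e$ contains no cut of the family. This covers all cross-free families of odd cuts, and all cross-free families of non-empty cuts in 3-edge-connected cubic graphs. It can fail for two crossing cuts. Second, if a cubic graph on $n$ vertices has cyclic edge-connectivity at least $(\log\log n)^{C}$, for an absolute constant $C$, then every perfect matching extends to three perfect matchings with empty intersection. With the recently announced proof of the thin tree conjecture, this gives the Fan–Raspaud Conjecture for all cubic graphs whose cyclic edge-connectivity exceeds an absolute constant.

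## 1 Introduction

The Berge–Fulkerson Conjecture [5] asserts that the edges of a bridgeless cubic graph can be covered exactly twice by six perfect matchings. Much of the work around it concerns the following two consequences, both of which are open.

**Conjecture 1.1** (Fan and Raspaud [4]). *Every bridgeless cubic graph has three perfect matchings with no common edge.*

**Conjecture 1.2** (Máčajová and Škoviera [13]). *Every bridgeless cubic graph has two perfect matchings whose intersection contains no odd edge-cut.*

Three perfect matchings as in Conjecture 1.1 form an *FR-triple*. Any two members of an FR-triple satisfy Conjecture 1.2, because the third meets every odd cut. FR-triples are known to exist in graphs of oddness 2 [14] and in claw-free graphs [19].

Mazzuoccolo [15] conjectured something weaker still: two perfect matchings can be deleted so as to leave a bipartite graph. This was settled by the next theorem, in which a *$1^+$-factor* is the edge set of a spanning subgraph without isolated vertices.

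**Theorem 1.3** (Kardoš, Máčajová and Zerafa [10]). *If $F$ is a $1^+$-factor and $e$ is an edge of a bridgeless cubic graph $G$, then $G\setminus(F\cup M)$ is bipartite for some perfect matching $M$ containing $e$.*

Equivalently, a perfect matching through $e$ can be made to meet each of any given disjoint odd circuits. The same authors [11] later allowed even circuits too, provided that $G$ is 3-edge-connected and is not a Klee-graph (a graph obtained from $K_4$ by repeatedly expanding vertices into triangles). Goedgebeur *et al.* [6] extended Theorem 1.3 to certain factors of regular graphs of higher degree. Earlier, Kaiser and Škrekovski [9] had found, in every bridgeless cubic graph, a 2-factor meeting all minimal edge-cuts of size 3 and 4.

In [10, 11] the objects to be met are disjoint circuits, and in [9] they are cuts of size at most 4. In Section 2 we deal with cuts of any size, whose sides are arbitrary and may be nested to any depth (Theorem 2.2). In Section 3 we strengthen the conclusion of Theorem 1.3 instead. When $F$ is a perfect matching and the cyclic edge-connectivity is large, $F$ and $M$ can be taken to be two members of an FR-triple (Theorem 3.1). Conjectures 1.1 and 1.2 are not proved here in general.

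### 1.1 Definitions and notation

Graphs are finite and loopless, and may have parallel edges. For a vertex set $X$, the *cut* $\partial X$ is the set of edges with exactly one end in $X$, and $d(X)=|\partial X|$. In a cubic graph $d(X)\equiv|X|\pmod 2$. A 2-factor meets every cut in an even number of edges. A cut is *degenerate* if it is a symmetric difference of 2-edge-cuts, the empty cut included. Odd cuts are never degenerate.

Two subsets $X,Y$ of a set $V$ *cross* if $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are all non-empty. A family is *cross-free* if no two of its members cross, and *laminar* if any two are disjoint or nested. A set $X$ *splits* $W$ if $\emptyset\ne X\cap W\neq W$, and then $X\cap W$ is its *trace* on $W$. A cross-free family remains cross-free when members are complemented, or when we pass to traces.

A cut is *cyclic* if both of its sides contain a circuit. The *cyclic edge-connectivity* is the least size of a cyclic cut; whenever we bound it from below, we assume that a cyclic cut exists.

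## 2 Cross-free edge-cuts in bridgeless cubic graphs

A perfect matching with no edge on a circuit $C$ contains the whole of $\partial V(C)$. Theorem 1.3 therefore leads to the following question.

**Problem 2.1.** *For which families of cuts is there a perfect matching, through a prescribed edge $e$, that contains none of them?*

Two obstructions are easy to find. If $\{e,f\}$ is a 2-edge-cut, then every perfect matching through $e$ contains it. In the Petersen graph, $e$ lies in exactly two perfect matchings, and each of them is a cut of size 5. So two crossing cuts can already be too many, even if both are odd. Thus neither hypothesis on $\mathcal L$ in the next theorem can be omitted.

### 2.1 Main result

**Theorem 2.2.** *Let $G$ be a bridgeless cubic graph and let $e\in E(G)$. Let $\mathcal L$ be a cross-free family of subsets of $V(G)$ such that no cut $\partial X$ with $X\in\mathcal L$ is degenerate. Then $G$ has a perfect matching $M$ such that $e\in M$ and $\partial X\not\subseteq M$ for every $X\in\mathcal L$.*

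As in [10], the proof uses Voorhoeve's reduction [18] next to the prescribed edge. The treatment of 4-edge-cuts follows ideas from [9, 11]. The difficulty is that a reduction can create a way of crossing a cut which does not survive when the reduction is undone. We therefore prove a stronger statement, in which such crossings are recorded and do not count.

A *pole* is a graph that may also have *semiedges* (edges with a single end), and in which every vertex has degree 3. Its other edges are *inner*. A *$k$-pole* has $k$ semiedges. We identify a pole with its vertex set, and $\partial X$ includes the semiedges at $X$. Each non-empty subset $W$ is itself a $d(W)$-pole.

A pole is *robust* if $d(X)\ge3$ for every non-empty $X$. Subsets of robust poles are robust, and robust 3-poles and 4-poles are connected. Each side of a bridge of a robust 4-pole carries two semiedges.

A *2-factor* of a pole is a set of edges containing exactly two edges at each vertex. It meets every $\partial X$ in an even number of edges. It is *full* if it contains all the semiedges, and it *crosses* $X$ if it contains an inner edge of $\partial X$.

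Let $U$ be a robust 4-pole with a distinguished semiedge $a$, whose end is $u$. A non-empty proper subset $X$ of $U$ is *small* if $d(X)\le4$. A *demand* is a pair $(X,B)$ with $\emptyset\neq X\subseteq U$, in which either $B=\emptyset$, or $B=\{a,b\}\subseteq\partial X$ with $b\neq a$ and at least one of the following holds:

- **(D1)** $b$ is a semiedge and $d(X)\ge4$;
- **(D2)** $X$ is contained in no small set.

A 2-factor *meets* the demand if it contains an edge of $\partial X\setminus B$.

**Proposition 2.3.** *For any collection of demands whose sets form a laminar family, repetitions being allowed, $U$ has a full 2-factor meeting all of them.*

We first draw the consequences that are needed in the induction.

**Lemma 2.4.** *Suppose that Proposition 2.3 holds for all poles with fewer than $n$ vertices. Let $W$ be a robust pole, and let $\mathcal L$ be a cross-free family of non-empty proper subsets of $W$.*

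1. *If $W$ is a 4-pole and $|W|<n$, then some full 2-factor crosses every member of $\mathcal L$ that is not a side of a bridge.*
2. *If $W$ is a 3-pole and $|W|\le n$, then any two semiedges lie in a 2-factor crossing every member of $\mathcal L$.*
3. *If $W$ is a 4-pole with semiedges $a,f_1,f_2,f_3$ and $|W|<n$, then for at least two indices $j$ there is a 2-factor which crosses every member of $\mathcal L$ and whose semiedges are exactly $a$ and $f_j$. If $a$ and $f_1$ lie on the same side of a bridge, this holds for $j=2,3$.*

*Proof.* (1) Fix a semiedge $a$ and discard the sides of bridges. A set carrying an odd number of semiedges is crossed by every full 2-factor, so discard these sets as well. After complementing if necessary, each remaining set $X$ carries either no semiedge, or $a$ and exactly one other semiedge $b$. Give it the demand $(X,\emptyset)$ or $(X,\{a,b\})$, respectively. In the second case $d(X)\ge4$, because $X$ is not a side of a bridge. Two such sets carry at most three semiedges between them, so their union is not $W$. The family is therefore laminar, and Proposition 2.3 applies.

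(2) We may assume that $|W|>1$. Let $t$ be the end of the third semiedge. By robustness its other two edges are inner, so $W-t$ is a 4-pole. The full 2-factors of $W-t$ are precisely the 2-factors of $W$ containing the two given semiedges.

Complement the members of $\mathcal L$ so that none contains $t$. A member containing a neighbour of $t$ is crossed automatically. Any other member $X$ is joined to $W\setminus X$ by at least two edges, since $d(X)+d(W\setminus X)\ge6$, and none of these edges is incident with $t$. Hence $X$ is a proper subset of $W-t$ and is not a side of a bridge of $W-t$. Now apply (1).

(3) If $W$ has a bridge, apply (2) to both of its sides and to the traces of $\mathcal L$, using the bridge on each side. Every member of $\mathcal L$ either splits a side or is a side, and so it is crossed.

Suppose that $W$ has no bridge, and let $j\neq j'$. Attach $f_j$ and $f_{j'}$ to a new vertex $y$, which also receives a new semiedge $g$. The resulting 3-pole is robust. Indeed, for $X\subseteq W$, we could have $d(X\cup\{y\})<3$ only if $f_j,f_{j'}\in\partial X$ and $d(X)=3$, and then the third edge of $\partial X$ would be a bridge of $W$.

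Complement the members of $\mathcal L$ in $W$ so that none carries $a$. They now form a laminar family, and we apply (2) to it in the new pole, with the semiedges $a$ and $g$. We obtain a 2-factor of $W$ whose semiedges are $a$ and exactly one of $f_j,f_{j'}$. For each $X\in\mathcal L$ it meets $\partial X$, hence in at least two edges, and at most one of these is a semiedge of $W$. So one index out of every pair is suitable. ∎

*Proof of Proposition 2.3.* Let $U$ be a counterexample with the fewest vertices, so that Lemma 2.4 is available with $n=|U|$. We always apply that lemma to the traces of the sets of the demands.

A demand with a semiedge in $\partial X\setminus B$ is met by every full 2-factor, and we discard it. From now on, *every semiedge of $\partial X$ belongs to $B$*. In particular, $u\in X$ if and only if $B\neq\emptyset$. Note also that (D2) holds whenever $b$ is inner.

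**Claim 1.** $U$ has no bridge.

*Proof of Claim 1.* Let $Z_0\ni u$ and $Z_1$ be the sides of a bridge. Apply Lemma 2.4(2) to each side, prescribing its two semiedges of $U$. The union of the two 2-factors is a full 2-factor $F$ of $U$.

Let $(X,B)$ be a demand. We have $Z_1\not\subseteq X$, because $Z_1$ carries two semiedges other than $a$. Also $X\neq Z_0$, by (D1) and (D2). So $X$ splits $Z_0$ or $Z_1$, and $F$ crosses $X$. This meets the demand unless $b$ exists and is inner. In that case $a$ is the only semiedge at $X$, and $X\not\subseteq Z_0$ by (D2). Hence $X$ splits both sides and is crossed in each of them, and one of the two crossing edges differs from $b$. Thus $F$ meets all the demands, a contradiction. ■

It follows that a set $Z$ with $d(Z)=3$ carries at most one semiedge.

**Claim 2.** If $u\in Z$ and $d(Z)=3$, then $Z=\{u\}$.

*Proof of Claim 2.* Otherwise contract $Z$ to a single vertex, obtaining a smaller robust 4-pole. Retain the demands whose sets do not split $Z$; conditions (D1) and (D2) are preserved. If $X$ splits $Z$ and $b$ has both ends in $Z$, replace $(X,B)$ by $(X\setminus Z,\emptyset)$, noting that $X\setminus Z\neq\emptyset$ by (D2). Drop all the other demands. The new family is laminar, so some full 2-factor $F'$ meets all the new demands. It contains $a$ and exactly one other edge of $\partial Z$, and we extend it into $Z$ by Lemma 2.4(2).

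The retained demands are met, and the dropped ones are met inside $Z$. For a replaced demand, $F'$ contains at least two edges of $\partial(X\setminus Z)$, and at most one of them has an end in $Z$. Any other one belongs to $\partial X\setminus B$. This is a contradiction. ■

The vertex $u$ has two neighbours $v$ and $v'$, which are distinct by robustness. The sets of demands that contain $u$ form a chain, so we can choose the names in such a way that

$$\text{if the set of a demand contains } u \text{ and } v', \text{ then it contains } v. \tag{2.1}$$

The set $\{u,v\}$ is small. Let $W$ be an inclusion-wise maximal small set containing it. By Claim 2, $\partial W$ has four edges $a,f_1,f_2,f_3$. If $W$ has a bridge, then by Claim 2 the side containing $u$ is $\{u\}$. In this case the bridge is $uv$, and we let $f_1=uv'$. If $W$ has no bridge, both inner edges at $u$ lie inside $W$.

Lemma 2.4(1) gives a full 2-factor $F_0$ of $W$. After suitable numbering, Lemma 2.4(3) gives 2-factors $F_2$ and $F_3$ of $W$ with semiedges $a,f_2$ and $a,f_3$, respectively. Neither $f_2$ nor $f_3$ is incident with $u$. Call a demand *settled* if each of $F_0,F_2,F_3$ contains an edge of $\partial X\setminus B$.

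**Claim 3.** Every unsettled demand is of one of the following types:

- **(I)** $X\cap W=\emptyset$;
- **(II)** $W\subseteq X$;
- **(III)** $X$ splits $W$, $B=\{a,b\}$, and $b$ is an inner edge of $U$ with an end in $W$;
- **(IV)** $W$ has a bridge and $X\cap W=W-u$.

Moreover, if $X\cap W=\{u\}$, then $b\in\{uv,uv'\}$.

*Proof of Claim 3.* Let $X$ split $W$. If $X\cap W=\{u\}$, then $v,v'\notin X$ by (2.1). Each $F_i$ contains $uv$ or $uv'$, so $b$ must be one of these edges, and the type is (III). If $X\cap W$ is not a side of a bridge of $W$, then each $F_i$ crosses it inside $W$. Hence $b$ has both ends in $W$, and the type is again (III). Only type (IV) remains. ■

**Claim 4.** The edges $f_1,f_2,f_3$ are inner edges of $U$.

*Proof of Claim 4.* Suppose that $W$ carries $t\ge2$ semiedges of $U$, and let $\overline W=U\setminus W$. Since $3\le d(\overline W)=8-2t$, we have $t=2$, and $\overline W$ is a 4-pole. Let $F$ be the union of $F_0$ and a full 2-factor of $\overline W$ given by Lemma 2.4(1).

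Consider an unsettled demand $(X,B)$. Every edge of $B$ has an end in $W$; for type (II), this is because $b$ must be the second semiedge of $U$ at $W$. Consequently, $X$ carries neither of the two semiedges of $U$ at $\overline W$. So $X\cap\overline W\ne\overline W$. Nor is $X\cap\overline W$ a side of a bridge of $\overline W$: the other side would carry both of those semiedges, and the bridge would be a bridge of $U$. Hence, if $X$ intersects $\overline W$, the demand is met inside $\overline W$.

If $X\subseteq W$, then (D2) excludes type (III). In type (II), $F$ contains all four edges of $\partial X$. In type (IV), $B=\emptyset$ and $f_2\in F\cap\partial X$. So $F$ meets all the demands, a contradiction. ■

Let $s_i$ be the end of $f_i$ outside $W$. These three vertices are distinct, for otherwise adding one of them to $W$ would contradict Claim 2.

Consider the sets of unsettled demands which intersect $W-u$. Each contains $u$ or all of $W-u$, so they pairwise intersect and form a chain. Exchanging the indices 2 and 3 if necessary, we may assume that

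$$\text{each of these sets that contains } s_2 \text{ also contains } s_3. \tag{2.2}$$

Let $U'$ be the 4-pole obtained from $U$ by deleting $W$ and all its incident edges, and adding an edge $g=s_1s_3$ and a distinguished semiedge $a'$ at $s_2$. We write $\partial'$ and $d'$ for cuts in $U'$.

**Claim 5.** $U'$ is robust, and no small set of $U'$ contains both $s_2$ and $s_3$.

*Proof of Claim 5.* Let $Y$ be a non-empty proper subset of $U'$. By the maximality of $W$,
$$5\le d(Y\cup W)=d(Y)+4-2\,|Y\cap\{s_1,s_2,s_3\}|.$$
We have $d'(Y)=d(Y)$ unless $s_1,s_3\in Y$, in which case $d'(Y)=d(Y)-2\ge d(Y\cup W)-2\ge3$. If $s_2,s_3\in Y$, then $d'(Y)=d(Y\cup W)\ge5$, whether or not $s_1\in Y$. ■

A full 2-factor $F'$ of $U'$ gives a full 2-factor $F$ of $U$: remove $a'$ and $g$, and add $F_0$ if $g\in F'$, or $F_2$ if $g\notin F'$. Thus $f_2\in F$, while each of $f_1,f_3$ belongs to $F$ exactly when $g\in F'$. Whatever $F'$ is, $F$ meets the settled demands and those with $f_2\in\partial X\setminus B$.

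Let $(X,B)$ be any other demand, and put $X'=X\setminus W$. The cut $\partial'X'$ consists of:

- the edges of $\partial X$ with no end in $W$;
- the semiedge $a'$, if $s_2\in X$;
- the edge $g$, if exactly one of $s_1,s_3$ lies in $X$.

The set $X'$ is non-empty. This is clear in type (I). In types (II) and (III), $X\subseteq W$ would force $b$ to be inner, contrary to (D2). In type (IV), $f_2\notin\partial X$ gives $s_2\in X$.

If $X$ is disjoint from $W-u$, then $f_2\notin B$ by Claim 3, so $f_2\notin\partial X$ and $s_2\notin X$. Together with (2.2), this shows that $s_2\in X$ always implies $s_3\in X$. By Claim 5, *$X'$ satisfies (D2) in $U'$ whenever $s_2\in X$*.

We now define a demand $(X',B')$ in $U'$ such that $F$ meets $(X,B)$ whenever $F'$ meets $(X',B')$.

**Case A.** *The type is (I), or the type is (II) and $s_2\notin X$.* In the first situation $B=\emptyset$ and $s_2\notin X$, and in the second $B=\{a,f_2\}$. Let $B'=\emptyset$. An edge of $F'\cap\partial'X'$ other than $g$ lies in $F\cap(\partial X\setminus B)$. If $g\in F'\cap\partial'X'$, then one of $f_1,f_3$ lies there.

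**Case B.** *The type is (II) and $s_2\in X$.* As $s_3\in X$, the cut $\partial'X'$ arises from $\partial X$ by replacing $a$ with $a'$, and $f_1$, if present, with $g$. Under this correspondence $F\cap\partial X$ becomes $F'\cap\partial'X'$. Let $B'$ be the image of $B$.

**Case C.** *The type is (III) or (IV).* Every edge of $B$ has an end in $W$, so it suffices for $F'$ to contain an edge of $\partial'X'\setminus\{a',g\}$. If both $a'$ and $g$ lie in $\partial'X'$, then $s_2\in X$, and we let $B'=\{a',g\}$. Otherwise let $B'=\emptyset$. If $F'$ meets this last demand, it contains at least two edges of $\partial'X'$, and at most one of them is in $\{a',g\}$.

The sets $X'$ form a laminar family. By the minimality of $U$, some full 2-factor $F'$ of $U'$ meets all the new demands. Then $F$ meets all the original ones, which is the final contradiction. ∎

*Proof of Theorem 2.2.* We use induction on $|V(G)|$. We may assume that $G$ is connected, since a non-degenerate cut is non-degenerate in some component.

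Suppose first that $G$ is 3-edge-connected. Let $r$ be an end of $e$, and complement the members of $\mathcal L$ so that none contains $r$. The set $V(G)-r$ is a robust 3-pole. By Lemma 2.4(2), which now holds for every $n$, it has a 2-factor which contains the two semiedges other than $e$ and crosses every member of $\mathcal L$ other than $V(G)-r$. This is a 2-factor of $G$, and its complement is the required perfect matching.

Now let $\{f_1,f_2\}$ be a 2-edge-cut with sides $V_1$ and $V_2$. Let $G_i$ be the bridgeless cubic graph obtained from $G[V_i]$ by joining the ends of $f_1$ and $f_2$ by a new edge $e_i$. Let $\mathcal L_i$ consist of those sets $X\cap V_i$, with $X\in\mathcal L$, whose cut in $G_i$ is not degenerate.

Every $X\in\mathcal L$ contributes to $\mathcal L_1$ or to $\mathcal L_2$. To see this, note that substituting $f_1$ for $e_i$ turns cuts of $G_i$ into cuts of $G$, and degenerate cuts into degenerate cuts. The symmetric difference of $\partial X$ and the two cuts obtained in this way from $X\cap V_1$ and $X\cap V_2$ is a cut contained in $\{f_1,f_2\}$. It is therefore $\emptyset$ or $\{f_1,f_2\}$. If those two cuts were degenerate, $\partial X$ would be degenerate too.

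We may assume that $e$ has an end in $V_1$. By induction, choose a perfect matching $M_1$ of $G_1$ for $\mathcal L_1$, through $e$, or through $e_1$ if $e\in\{f_1,f_2\}$. Then choose a perfect matching $M_2$ of $G_2$ for $\mathcal L_2$, through $e_2$ if $e_1\in M_1$, and through an edge adjacent to $e_2$ otherwise. These combine into a perfect matching $M\ni e$ of $G$.

If $X\cap V_i\in\mathcal L_i$, then at least two edges of its cut in $G_i$ are outside $M_i$. One of them is not $e_i$, and so belongs to $\partial X\setminus M$. ∎

We record some special cases.

**Corollary 2.5.** *Given an edge $e$ and a cross-free family of vertex sets of odd size in a bridgeless cubic graph, some 2-factor avoiding $e$ has an edge leaving each of the sets.*

Taking the vertex sets of the odd circuits of $G\setminus F$, we recover Theorem 1.3.

**Corollary 2.6.** *In a 3-edge-connected cubic graph, the same holds for every cross-free family of non-empty proper vertex sets.*

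For disjoint circuits, this gives the theorem of [11] for every collection other than a single Hamiltonian circuit, and Klee-graphs need not be excluded. Applying it to the fundamental cuts of a tree gives the following.

**Corollary 2.7.** *Let $G$ be a 3-edge-connected cubic graph and let $T$ be any tree on $V(G)$, not necessarily a subgraph of $G$. Then $G$ has a 2-factor whose addition to $T$ yields a 2-edge-connected multigraph.*

## 3 FR-triples in highly connected cubic graphs

As pointed out in [10], a perfect matching need not lie in any FR-triple. An example is given by the edges outside the triangles when every vertex of the Petersen graph is expanded into a triangle. We show that this cannot happen once the cyclic edge-connectivity is large.

A subgraph $T$ of a graph $H$ is *$\alpha$-thin* if it contains at most $\alpha\,d(X)$ edges of every cut $\partial X$ of $H$.

**Theorem 3.1.** *Let $G$ be a cubic graph on $n$ vertices. Let $k$ be a positive integer such that every $k$-edge-connected graph on at most $2n$ vertices has a $\frac1{2520}$-thin spanning tree. Suppose that the cyclic edge-connectivity of $G$ is at least $K=(11k)^{10}$. Then, for every perfect matching $M_1$ and every edge $e$ of $G$, there are perfect matchings $M_2\ni e$ and $M_3$ with $M_1\cap M_2\cap M_3=\emptyset$.*

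We choose $M_2$ so that its complement crosses every cyclic cut that the complement of $M_1$ crosses at most twice. Then we find $M_3$ in the union of the two complements. The use of the perfect matching polytope follows Kaiser, Král' and Norine [8], and the passage from thin trees to circulations follows Asadpour *et al.* [2].

We need three classical theorems, all of which can be found in [17].

- (Edmonds [3].) Suppose that $x\ge0$ has sum 1 at every vertex, and that $x(\partial X)\ge1$ whenever $|X|$ is odd. Then $x$ is a convex combination of perfect matchings.
- (Hoffman.) A digraph has a circulation within given lower and upper bounds if, for every vertex set, the sum of the lower bounds on entering arcs is at most the sum of the upper bounds on leaving arcs.
- (Nash-Williams, Tutte.) A $2t$-edge-connected graph has $t$ edge-disjoint spanning trees.

In a cubic graph, Edmonds' condition needs checking only for cyclic cuts. Indeed, if an odd set $X$ induces a forest with colour classes $X_0,X_1$, then $x(\partial X)\ge\big||X_0|-|X_1|\big|\ge1$.

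We also use the following form of a result of Király, Lau and Singh [12], and include its short proof.

**Lemma 3.2.** *Let $x$ be a point of the base polytope of a matroid, and let $\mathcal Q$ be a family of sets with each element in at most three of them. Then some base $B$ satisfies $|B\cap Q|\le x(Q)+6$ for all $Q\in\mathcal Q$.*

*Proof.* Suppose that the current point has $\varphi>0$ non-integral coordinates. Call $Q$ *active* if it contains at least seven of them, so that fewer than $\varphi/2$ sets are active.

The affine hull of the smallest face containing the point is obtained by fixing the integral coordinates and the sums over a chain of sets with tight rank constraints [17]. Each consecutive difference in this chain has an integral sum, and so contains either none or at least two of the non-integral coordinates. Hence the face has dimension at least $\varphi/2$.

We can therefore move within this face to a smaller face without changing the sum over any active set. Repeat this until a base is reached. Integral coordinates never change, so the sum over $Q$ grows by at most 6 after $Q$ ceases to be active. ∎

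Let $F=E(G)\setminus M_1$. Let $\widehat G$ be the bipartite double cover of $G$: its vertices are $v_0,v_1$ for $v\in V(G)$, and each edge $vw$ has the two *lifts* $v_0w_1$ and $v_1w_0$. For $A\subseteq E(G)$, let $\widehat A$ be the set of lifts of edges of $A$. For $Z\subseteq V(\widehat G)$, put
$$p(Z)=|\widehat F\cap\partial Z|,\qquad q(Z)=|\widehat{M_1}\cap\partial Z|.$$
A set $A\subseteq M_1$ is *$c$-light* if
$$3\,|\widehat A\cap\partial Z|\le q(Z)+c\,p(Z)\qquad\text{for every } Z\subseteq V(\widehat G).$$

**Lemma 3.3.** *Let $c>0$ and let $A$ be $c$-light. If the cyclic edge-connectivity of $G$ is at least $4c+5$, then every edge outside $A$ lies in a perfect matching disjoint from $A$.*

*Proof.* Direct every edge of $\widehat G$ towards its end with index 1. We seek a circulation which equals $-1$ on $\widehat A$, has absolute value at most $1/2$ on the rest of $\widehat{M_1}$, and has absolute value at most $c/2$ on $\widehat F$. It exists by Hoffman's theorem, because lightness says that
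$$|\widehat A\cap\partial Z|\le\tfrac12\big(q(Z)-|\widehat A\cap\partial Z|\big)+\tfrac c2\,p(Z).$$
Its values sum to zero at each vertex. Averaging over the two lifts of each edge gives a function $z$ on $E(G)$ with the same bounds and with sum zero at each vertex.

Let $w=1+z$ on $M_1$, and $w=\frac{2c+1}3+z$ on $F$. Then $w$ vanishes on $A$, is positive elsewhere, and has sum $D=\frac{4c+5}3$ at every vertex.

Consider a cyclic cut $\partial X$ with $p$ edges in $F$ and $q$ edges in $M_1$. Lightness, applied to the preimage of $X$, gives $|A\cap\partial X|\le(q+cp)/3$. Therefore
$$w(\partial X)\ge p\Big(\frac{2c+1}3-\frac c2\Big)+\frac12\Big(q-\frac{q+cp}3\Big)=\frac{p+q}3\ge D.$$
So $w/D$ is a convex combination of perfect matchings, and its support is $E(G)\setminus A$. ∎

The next lemma supplies the light set. We fix the constants
$$R=4k,\qquad m=R^2,\qquad \beta=2m^2,\qquad c_1=168\,m\beta,\qquad c=1+12\,c_1m^2 .$$
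Then $4c+5=9+16128\,(4k)^{10}\le K$.

**Lemma 3.4.** *Under the hypotheses of Theorem 3.1, suppose that $F$ has an odd circuit. Then there is a $c$-light set $A\subseteq M_1\setminus\{e\}$ which contains at least three edges of every cyclic cut having at most two edges in $F$.*

*Proof.* Every circuit of $G$ has length at least $K$, since the girth of a cubic graph is at least its cyclic edge-connectivity. Also, a non-empty set $X$ inducing a forest has $d(X)>|X|$. Hence
$$d(X)\ge\min\{K,\ |X|,\ |V(G)\setminus X|\}\qquad\text{for all } X\subseteq V(G).\tag{3.1}$$

Orient each circuit of $F$ and divide it into paths, called *blocks*, each with between $\beta$ and $2\beta$ vertices, so that the number of blocks is a multiple of $m$. This is possible because $K\ge m\beta$. Colour the blocks of each circuit cyclically with the elements of $\mathbb Z_m$.

For every pair $\pi=(i,j)\in\mathbb Z_m^2$ we divide the circuits of $F$ into longer paths, called *$\pi$-segments*, and define a number $h=h(\pi)$.

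- If $i$ and $j$ are at distance at least $R$ in $\mathbb Z_m$, a new segment starts at every block of colour $i$ or $j$, and $h=1$.
- Otherwise choose $i^*$ with $i,j\in\{i^*,\dots,i^*+R-1\}$. A new segment starts at every block of colour $i^*$, and $h=R$.

The first $h$ blocks of a segment form its *buffer*. In both cases a segment has at least $Rh$ and at most $m$ blocks, and every block of colour $i$ or $j$ lies in a buffer.

Fix a $\pi$-segment $S_0$ on an odd circuit of $F$. Form $H_\pi$ from $\widehat G$ by contracting each lift of each $\pi$-segment, identifying the two lifts of $S_0$, and deleting loops. We regard the vertices of $H_\pi$ as subsets of $V(\widehat G)$, and its edges as edges of $\widehat G$.

**Claim 1.** $H_\pi$ is $Rh\beta$-edge-connected.

*Proof of Claim 1.* Let $Z$ be a non-empty proper subset of $V(\widehat G)$ which is a union of vertices of $H_\pi$. Let $Y_1$ and $Y_2$ be the sets of vertices of $G$ with at least one lift in $Z$ and with both lifts in $Z$, respectively. Both are unions of segments, and every edge of $\partial Y_1\cup\partial Y_2$ has a lift in $\partial Z$.

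Either $S_0\subseteq Y_2$, or $S_0$ is disjoint from $Y_1$. Accordingly, $Y_2$ or $Y_1$ is a non-empty proper subset of $V(G)$. Each segment has at least $Rh\beta$ vertices and $Rh\beta\le K$, so the claim follows from (3.1). ■

**Claim 2.** There are $2k$-edge-connected graphs $\Gamma_\pi$ on $V(H_\pi)$, consisting of copies of edges of $H_\pi$, with the following properties, copies being counted with multiplicity.

- (a) For each edge of $G$, the graphs $\Gamma_\pi$ together contain at most 7 copies of its lifts.
- (b) For each buffer of a $\pi$-segment, $\Gamma_\pi$ contains at most 18 copies of lifts of edges incident with that buffer.

*Proof of Claim 2.* By Claim 1, $H_\pi$ has $Rh\beta/2$ edge-disjoint spanning trees. Their average is a point of the spanning tree polytope with all coordinates at most $2/(Rh\beta)$. Take the direct sum, over all $\pi$, of $2k=R/2$ copies of the graphic matroid of $H_\pi$, and use this point in each copy. For fixed $\pi$, the copies of one edge of $H_\pi$ have total weight at most $1/(h\beta)$.

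The elements counted in (a) have total weight at most $2m^2/\beta=1$. A buffer has at most $2h\beta$ vertices, so its incident edges have at most $12h\beta$ lifts, and the elements counted in (b) have total weight at most 12. Each element is counted once in (a) and for at most two buffers in (b). Lemma 3.2 gives a base with the stated bounds. Let $\Gamma_\pi$ be the disjoint union of the $2k$ spanning trees of $H_\pi$ in this base. ■

Remove 60 spanning trees from $\Gamma_\pi$ one after another, each $\frac1{2520}$-thin in the graph remaining at that moment. This is possible because at most $\frac1{42}$ of any cut is ever removed, so the remaining graph stays $k$-edge-connected. The union $T_\pi$ of these trees is $\frac1{42}$-thin in $\Gamma_\pi$. Let $A$ be the set of edges of $M_1\setminus\{e\}$ that have a copy of a lift in some $T_\pi$.

**Claim 3.** $A$ is $c$-light.

*Proof of Claim 3.* Let $Z\subseteq V(\widehat G)$, and write $p=p(Z)$ and $q=q(Z)$. Fix $\pi$.

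If $Z$ splits a vertex of $H_\pi$ other than the one arising from $S_0$, then the corresponding path contains an edge of $\widehat F\cap\partial Z$. If $Z$ splits the vertex arising from $S_0$, then $p>0$, because an odd circuit lifts to a single circuit. So $Z$ splits at most $2p$ vertices of $H_\pi$. Each of them comprises at most $4m\beta$ vertices of $\widehat G$. By (a), at most $2p\cdot12m\beta\cdot7=c_1p$ edges of $\Gamma_\pi$ are incident with them.

Let $Z_\pi$ be the union of the vertices of $H_\pi$ contained in $Z$. Then
$$|T_\pi\cap\partial Z|\le|T_\pi\cap\partial Z_\pi|+c_1p\le\tfrac1{42}|\Gamma_\pi\cap\partial Z_\pi|+c_1p\le\tfrac1{42}|\Gamma_\pi\cap\partial Z|+2c_1p .$$
Summing over $\pi$ and using (a), we get
$$\sum_\pi|T_\pi\cap\partial Z|\le\tfrac16(p+q)+2c_1m^2p.$$

The automorphism exchanging $v_0$ and $v_1$ for all $v$ preserves $p$ and $q$, so the same bound holds for the image of $Z$. Every edge of $\widehat A$ occurs in some $T_\pi$ or is the image of an edge that does. Hence
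$$|\widehat A\cap\partial Z|\le\tfrac13(p+q)+4c_1m^2p=\tfrac13(q+cp).$$
This proves the claim. ■

Finally, let $\partial X$ be a cyclic cut with at most two edges in $F$. Choose $\pi$ so that the tails of these edges lie in buffers, and call those buffers *exceptional*. There are at most two of them. A segment whose buffer is not exceptional is not split by $X$. In a segment whose buffer is exceptional, the part outside the buffer is not split by $X$.

Consequently, some union $X^\circ$ of segments agrees with $X$ outside the exceptional buffers. These buffers have at most $4R\beta<K$ vertices in total, while each side of $\partial X$ contains a circuit and so has at least $K$ vertices. Thus $X^\circ$ is a non-empty proper subset of $V(G)$. Its preimage defines a cut of $H_\pi$, which contains at least 60 edges of $T_\pi$.

By (b), at most 36 of these edges come from edges incident with exceptional buffers. The remaining ones, at least 24 in number, come from edges of $M_1\cap\partial X$. By (a), they come from at least four distinct edges, and at least three of these belong to $A$. ∎

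*Proof of Theorem 3.1.* If all circuits of $F$ are even, then $M_1$ is a colour class of a 3-edge-colouring. Let $M_2$ be the colour class containing $e$, and let $M_3$ be a different colour class.

Otherwise take $A$ from Lemma 3.4. By Lemma 3.3 there is a perfect matching $M_2\ni e$ disjoint from $A$. Let $F'=E(G)\setminus M_2$, so that $A\subseteq F'$, and put
$$y=\tfrac14\big(\chi^{F}+\chi^{F'}\big),$$
where $\chi$ denotes the characteristic vector. This vector has sum 1 at each vertex.

A cyclic cut either has at least four edges in $F$, or has at least three edges in $A$. In the latter case it has at least four edges in $F'$, by parity. So $y$ has sum at least 1 on every cyclic cut, and is a convex combination of perfect matchings. Since $y$ vanishes on $M_1\cap M_2$, any of these perfect matchings can serve as $M_3$. ∎

It remains to supply $k$. Anari and Oveis Gharan [1] proved that every $k$-edge-connected graph on $n$ vertices has a $\big((\log\log n)^{O(1)}/k\big)$-thin spanning tree. This gives the following.

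**Corollary 3.5.** *There is a constant $C$ such that, for all large $n$, in every cubic graph on $n$ vertices with cyclic edge-connectivity at least $(\log\log n)^C$, each perfect matching belongs to an FR-triple.*

A recent preprint of OpenAI [16] proves the strong thin tree conjecture: for an absolute constant $C_0$, every $k$-edge-connected loopless multigraph has a $(C_0/k)$-thin spanning tree. The next corollary is the only statement in this paper that depends on that preprint. It follows by taking $k=\lceil2520\,C_0\rceil$.

**Corollary 3.6.** *Granted the theorem of [16], there is an absolute constant $K$ such that, in every cubic graph with cyclic edge-connectivity at least $K$, each perfect matching belongs to an FR-triple. In particular, Conjectures 1.1 and 1.2 hold for these graphs.*

Jaeger and Swart [7] conjectured that cubic graphs of cyclic edge-connectivity at least 7 are 3-edge-colourable. This would imply Corollary 3.6, but to our knowledge it is open with any constant in place of 7. For graphs with small cyclic cuts, Conjectures 1.1 and 1.2 remain open. In such graphs Corollary 2.5 excludes from $M_1\cap M_2$ any prescribed cross-free family of odd cuts, but not all odd cuts at once.

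## References

[1] N. Anari and S. Oveis Gharan, Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP, *Proc. 56th FOCS* (2015), 20–39.

[2] A. Asadpour, M.X. Goemans, A. Mądry, S. Oveis Gharan and A. Saberi, An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem, *Oper. Res.* **65** (2017), 1043–1061.

[3] J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, *J. Res. Nat. Bur. Standards Sect. B* **69** (1965), 125–130.

[4] G. Fan and A. Raspaud, Fulkerson's Conjecture and circuit covers, *J. Combin. Theory Ser. B* **61** (1994), 133–138.

[5] D.R. Fulkerson, Blocking and anti-blocking pairs of polyhedra, *Math. Program.* **1** (1971), 168–194.

[6] J. Goedgebeur, D. Mattiolo, G. Mazzuoccolo, J. Renders, L. Toffanetti and I.H. Wolf, On the existence of factors intersecting sets of cycles in regular graphs, arXiv:2411.09806.

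[7] F. Jaeger and T. Swart, Conjectures 1 and 2, in: *Combinatorics 79*, Ann. Discrete Math. **9** (1980), 305.

[8] T. Kaiser, D. Král' and S. Norine, Unions of perfect matchings in cubic graphs, in: *Topics in Discrete Mathematics*, Springer, 2006, 225–230.

[9] T. Kaiser and R. Škrekovski, Cycles intersecting edge-cuts of prescribed sizes, *SIAM J. Discrete Math.* **22** (2008), 861–874.

[10] F. Kardoš, E. Máčajová and J.P. Zerafa, Disjoint odd circuits in a bridgeless cubic graph can be quelled by a single perfect matching, *J. Combin. Theory Ser. B* **160** (2023), 1–14.

[11] F. Kardoš, E. Máčajová and J.P. Zerafa, Three-cuts are a charm: acyclicity in 3-connected cubic graphs, arXiv:2309.06944.

[12] T. Király, L.C. Lau and M. Singh, Degree bounded matroids and submodular flows, *Combinatorica* **32** (2012), 703–720.

[13] E. Máčajová and M. Škoviera, Fano colourings of cubic graphs and the Fulkerson Conjecture, *Theoret. Comput. Sci.* **349** (2005), 112–120.

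[14] E. Máčajová and M. Škoviera, Sparsely intersecting perfect matchings in cubic graphs, *Combinatorica* **34** (2014), 61–94.

[15] G. Mazzuoccolo, New conjectures on perfect matchings in cubic graphs, *Electron. Notes Discrete Math.* **40** (2013), 235–238.

[16] OpenAI, The strong thin tree conjecture, preprint, September 2026, github.com/openai/math.

[17] A. Schrijver, *Combinatorial Optimization: Polyhedra and Efficiency*, Springer, 2003.

[18] M. Voorhoeve, A lower bound for the permanents of certain $(0,1)$-matrices, *Indag. Math.* **41** (1979), 83–86.

[19] J.P. Zerafa, A tris of perfect matchings in bridgeless claw-free cubic graphs, arXiv:2609.28118.
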